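\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note*}{Note}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Mic}{\mathbf{Sympl}_{\mathbf{mic}}^{\mathbf{ext}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\halo}[1]{\widehat{#1}}

\begin{document}

\title[Composing symplectic micromorphisms]{Composing symplectic
micromorphisms:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo, Dherin and Weinstein
that symplectic microfolds and symplectic micromorphisms form a
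symmetric monoidal category with initial unit. Composition is handled
by a dimension count and a subsequence argument. The axioms are
inherited from the category of sets and relations by replacing each
germ with its set of convergent sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantization suggests that the classical counterpart of a linear
operator is a canonical relation, that is, a lagrangian submanifold
$V\subset\overline M\times N$, where $M$ and $N$ are symplectic
manifolds and the bar reverses the sign of the symplectic form.
Operators can be composed, so one would like canonical relations to be
the arrows of a category. They are not. To compose $V$ with
$W\subset\overline N\times P$, one takes all chains $(m,n,p)$ with
$(m,n)\in V$ and $(n,p)\in W$ and forgets the middle point. The chains
need not form a manifold, and, when they do, forgetting $n$ need not
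embed it.

Several ways around this difficulty are known. Guillemin and Sternberg
\cite{GS} keep only linear relations, while Wehrheim and Woodward
\cite{WW} adjoin formal composites. Cattaneo, Dherin and Weinstein
\cite{CDW1} pass to germs along lagrangian submanifolds and single out
a class of germs of canonical relations, the symplectic micromorphisms.
Their main result is that these always compose and form a symmetric
monoidal category with initial unit
\cite[Proposition 3.7 and Theorem 4.2]{CDW1}.\footnote{References to
\cite{CDW1} are to its arXiv version.} This category is the setting for
their later work on generating functions, Poisson manifolds and
quantization \cite{CDW2,CDW3,CDW4}.

The proof in \cite{CDW1} obtains transversality by passing to
symplectic orthogonals. It then invokes the theorem on clean
composition of canonical relations, followed by a theorem that makes an
immersion an embedding near a closed submanifold. The axioms of a
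symmetric monoidal category are left to the reader. An earlier proof by
the same authors \cite[Section 3]{CDW0} treats cotangent bundles: it
puts both relations in a local normal form and solves for the middle
point chart by chart. To reach the general statement from there, one
also needs the lagrangian embedding theorem, a comparison of the two
definitions of morphism, and a patching of the charts. Voronov \cite{V}
composes the closely related thick morphisms through generating
functions that are formal power series.

In this paper, we prove the whole theorem, for arbitrary cores and core
maps, directly from the definition. We use no symplectic orthogonals,
reduction, normal forms or global embedding theorem. Symplectic
geometry enters only through the definition of a lagrangian submanifold
as an isotropic submanifold of half the dimension. The argument has two
parts.

\subsection*{Composition}

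By the definition of a micromorphism, a chain that starts in the core
stays in the cores and is determined by its last point. This remark is
taken from \cite{CDW1}, where it ends the proof of Proposition 3.7 and,
in tangent form, enters that of Lemma 3.6. In \cite{CDW0}, it appears
as the triangular shape of a Jacobian matrix. Here it carries the
entire construction. Applied to tangent vectors, it gives both
transversality and immersivity. Applied to limits of chains, it shows
that the middle points converge whenever the end points converge to the
core, so that the local picture of the composite is already the global
one. For these limits to exist, we impose on representatives a
condition modeled on the proper supports of operator theory \cite{H}.

\subsection*{The axioms}

A germ has no underlying set, but it has a set of sequences converging
to its core. This is an elementary version of Robinson's monads
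\cite{R}. We show that the composition of micromorphisms becomes the
ordinary composition of relations between these sets. This one identity
gives independence of representatives, and it reduces associativity and
the other axioms to the same statements for sets.

\section{Symplectic microfolds}

Manifolds are Hausdorff and second countable, and submanifolds are
embedded. Besides the Tietze extension theorem, we use three textbook
facts \cite{Lee}:
\begin{itemize}
\item two submanifolds that are transverse at a point are transverse
nearby, where they meet in a submanifold whose tangent spaces are the
intersections of theirs;
\item a smooth map whose differential is injective at a point embeds a
neighborhood of that point;
\item every manifold carries a continuous real function $g$ whose
sublevel sets $\{g\leq t\}$ are compact.
\end{itemize}

We recall the objects of \cite{CDW1}.

\begin{defn}
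A \textbf{microfold} $[M,A]$ is a manifold $M$ with a submanifold $A$,
the \textbf{core}, taken up to replacing $M$ by an open neighborhood of
$A$. It is \textbf{symplectic} if $M$ is symplectic and $A$ is
lagrangian. A \textbf{submicrofold} of $[M,A]$ is a microfold $[S,K]$
represented by submanifolds $S\subset M$ and $K\subset A$.
\end{defn}

A submanifold is closed in some open neighborhood of itself. We may
therefore represent each symplectic microfold by a pair in which the
core is closed, and we always do so.

\begin{defn}
The \textbf{halo} $\halo M$ of a microfold $[M,A]$ is the set of
sequences in $M$ that converge to a point of $A$, two sequences being
identified if they agree from some index on.
\end{defn}

Such a sequence eventually lies in any given neighborhood of $A$, so
the halo does not depend on the representative. The halo of
$[M\times N,A\times B]$ is $\halo M\times\halo N$, and the halo of a
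submicrofold of $[M,A]$ is a subset of $\halo M$.

\begin{lem}\label{lem:halo}
Two submicrofolds of $[M,A]$ with the same halo are equal.
\end{lem}

\begin{proof}
Call them $[S,K]$ and $[S',K']$. Constant sequences show that $K=K'$.
No sequence in $S\setminus S'$ or in $S'\setminus S$ converges to a
point of $K$, for it would belong to only one of the halos. Hence $S$
and $S'$ coincide in a neighborhood of $K$.
\end{proof}

\section{Symplectic micromorphisms}

\subsection{Definitions}

Let $[M,A]$ and $[N,B]$ be symplectic microfolds. For a smooth map
$\phi:B\to A$, we write $\gr\phi=\{(\phi(b),b):b\in B\}$. The following
is \cite[Definition 3.1]{CDW1}, with images under relations written as
intersections. The word ``liftlike'' comes from \cite{W}.

\begin{defn}
A lagrangian submanifold $V\subset\overline M\times N$ is
\textbf{liftlike} over $\phi$ if
\begin{align}
V\cap(A\times N)&=\gr\phi,\label{eq:points}\\
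TV\cap(TA\times TN)&=\gr T\phi.\label{eq:vectors}
\end{align}
A \textbf{symplectic micromorphism} $([V],\phi):[M,A]\to[N,B]$ is a
submicrofold $[V,\gr\phi]$ of $[\overline M\times N,A\times B]$ that
has a liftlike representative.
\end{defn}

Both conditions pass to open subsets of $V$ containing $\gr\phi$. The
halo of a micromorphism is a relation
$\halo V\subset\halo M\times\halo N$, which determines the
micromorphism by Lemma~\ref{lem:halo}.

We call a representative $V$ \textbf{small} if it is an open subset of
a liftlike representative $V_0$ with the following property: every
sequence $(m_i,n_i)$ in $V$ for which $n_i$ converges in $N$ has a
subsequence that converges in $V_0$. Any open neighborhood of $\gr\phi$
in a small representative is again small.

\begin{lem}\label{lem:small}
Every symplectic micromorphism has a small representative.
\end{lem}

\begin{proof}
Take a liftlike representative $V_0$ and a continuous function $g$ on
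$V_0$ with compact sublevel sets. Since $B$ is closed, the function
$b\mapsto g(\phi(b),b)$ extends to a continuous function $h$ on $N$.
Set
\[
V=\{(m,n)\in V_0:\ g(m,n)<h(n)+1\}.
\]
This set is open in $V_0$ and contains $\gr\phi$. If $(m_i,n_i)\in V$
and $n_i$ converges, then $g(m_i,n_i)$ is bounded above, so the
sequence stays in a compact subset of $V_0$.
\end{proof}

\subsection{Examples}\label{sub:examples}

Two examples from \cite{CDW1} will provide the unit and the structure
morphisms of the category.

\subsubsection*{The point}

Let $\E$ be the symplectic microfold consisting of one point $\star$.
When the source is $\E$, there is only one map $\phi$, and
\eqref{eq:points} says that $V=\{\star\}\times B$. This submanifold is
lagrangian and satisfies \eqref{eq:vectors}. Thus there is exactly one
micromorphism $\E\to[N,B]$.

\subsubsection*{Symplectomorphisms}

Let $\Psi:M\to N$ be a symplectomorphism with $\Psi(A)=B$. Then
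$T\Psi(TA)=TB$, so the lagrangian submanifold
$\{(m,\Psi(m)):m\in M\}$ is liftlike over $\Psi^{-1}|_B$. Its halo is
the graph of the bijection $(m_i)\mapsto(\Psi(m_i))$ from $\halo M$ to
$\halo N$.

\subsection{Composition}

Consider two symplectic micromorphisms
\[
[M,A]\xrightarrow{\ ([V],\phi)\ }[N,B]\xrightarrow{\ ([W],\psi)\ }[P,C],
\]
with small representatives $V\subset V_0$ and $W\subset W_0$. Their set
of \textbf{chains} is
\[
X=(V\times P)\cap(M\times W)\subset M\times N\times P.
\]
The composite relation $W\circ V$ is the image of the map
$f:X\to M\times P$ given by $f(m,n,p)=(m,p)$. For $c\in C$, we put
\[
k(c)=\big(\phi(\psi(c)),\psi(c),c\big),
\]
so that $f(k(C))=\gr(\phi\circ\psi)$.

\begin{lem}\label{lem:chains}
With this notation, the following statements hold.
\begin{enumerate}
\item The chains $(m,n,p)$ with $m\in A$ are exactly the points $k(c)$,
$c\in C$.
\item The triples $(u,v,w)$ with $(u,v)\in TV$, $(v,w)\in TW$ and
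$u\in TA$ are exactly the vectors $Tk(w)$, $w\in TC$.
\item If $x_i\in X$ and $f(x_i)\to f(k(c))$, then $x_i\to k(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $m\in A$, then \eqref{eq:points} for $V$ gives $n\in B$ and
$m=\phi(n)$. Since $n\in B$, \eqref{eq:points} for $W$ gives $p\in C$
and $n=\psi(p)$. Conversely, $k(c)$ is a chain because
$\gr\phi\subset V$ and $\gr\psi\subset W$.

(2) This is the same argument, with \eqref{eq:vectors} in place of
\eqref{eq:points}.

(3) Write $x_i=(m_i,n_i,p_i)$. Since $p_i\to c$ and $W$ is small, any
subsequence has a further subsequence along which $(n_i,p_i)$ converges
to some $(n,c)\in W_0$. Along it, $(m_i,n_i)$ converges to
$(\phi(\psi(c)),n)$, which lies in $V_0$ because $V$ is small. The
argument of (1), applied to $V_0$ and $W_0$, gives $n=\psi(c)$. So
every subsequence of $(x_i)$ has a further subsequence converging to
$k(c)$, and therefore $x_i\to k(c)$.
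\end{proof}

\begin{prop}\label{prop:composition}
There is an open neighborhood $U$ of $\gr(\phi\circ\psi)$ in
$\overline M\times P$ such that $Z=(W\circ V)\cap U$ is a lagrangian
submanifold, liftlike over $\phi\circ\psi$. The halo of the resulting
micromorphism is
\begin{equation}\label{eq:functor}
\halo Z=\halo W\circ\halo V.
\end{equation}
In particular, the germ
\[
([W],\psi)\circ([V],\phi):=([W\circ V],\phi\circ\psi)
\]
is a symplectic micromorphism, and it is the same for all small
representatives.
\end{prop}

\begin{proof}
Fix $c\in C$ and put $x=k(c)$. Let $2\alpha$, $2\beta$, $2\gamma$ be
the dimensions of $M$, $N$, $P$, and let
\[
Y=T_x(V\times P)\cap T_x(M\times W).
\]
The two subspaces have codimensions $\alpha+\beta$ and $\beta+\gamma$
in a space of dimension $2(\alpha+\beta+\gamma)$. Hence
$\dim Y\geq\alpha+\gamma$, with equality exactly when they are
transverse. On the other hand, Lemma~\ref{lem:chains}(2) says that
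\begin{equation}\label{eq:kernel}
\{(u,v,w)\in Y:\ u\in TA\}=\{Tk(w):\ w\in T_cC\}.
\end{equation}
The left side has codimension at most $\alpha$ in $Y$, and the right
side has dimension $\gamma$. So $\dim Y=\alpha+\gamma$, the
intersection is transverse, and $X$ is a manifold near $x$ with
$T_xX=Y$. By \eqref{eq:kernel} again, a vector $(0,v,0)\in Y$ equals
$Tk(0)=0$. Thus $f$ embeds an open neighborhood $X_c$ of $x$ in $X$.
Since $V$ and $W$ are isotropic, the symplectic forms of $M$, $N$ and
$P$ have the same pullback to $X_c$. Therefore $f(X_c)$ is isotropic in
$\overline M\times P$ and, having dimension $\alpha+\gamma$,
lagrangian.

There is an open neighborhood $U_c$ of $f(x)$ with
$f^{-1}(U_c)\subset X_c$. Otherwise, we could find chains
$x_i\notin X_c$ with $f(x_i)\to f(x)$, contrary to
Lemma~\ref{lem:chains}(3). Let $U$ be the union of the sets $U_c$,
$c\in C$. Then
\[
Z\cap U_c=f(X_c)\cap U_c
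\]
for every $c$, so $Z$ is a lagrangian submanifold. It satisfies
\eqref{eq:points} by Lemma~\ref{lem:chains}(1). In particular, each
vector in $TZ\cap(TA\times TP)$ is based at some $f(k(c))$. The tangent
space to $Z$ at that point is $Tf(Y)$, so \eqref{eq:vectors} follows
from \eqref{eq:kernel}.

Finally, $\halo W\circ\halo V$ consists of the sequences $(f(x_i))$ for
which $x_i\in X$ converges to some $k(c)$, while $\halo Z$ consists of
those for which $f(x_i)$ converges to some $f(k(c))$. These conditions
are equivalent by the continuity of $f$ and Lemma~\ref{lem:chains}(3).
This proves \eqref{eq:functor}. Its right side depends only on the two
given germs, and so, by Lemma~\ref{lem:halo}, does the germ of $Z$.
\end{proof}

The next two notes are not used in the sequel.

\begin{note*}
The proof also shows that $f$ maps $f^{-1}(U)$ diffeomorphically onto
$Z$. In \cite{CDW1}, the composite is constructed as the image of a
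neighborhood of $k(C)$ that $f$ embeds. Lemma~\ref{lem:chains}(3) holds
trivially in any such neighborhood, whether or not $V$ and $W$ are
small. The image thus has halo $\halo W\circ\halo V$, and the two
constructions agree.
\end{note*}

\begin{note*}
One cannot form the germ of $W\circ V$ from arbitrary liftlike
representatives. In $T^*\R$, with coordinates $(q,\xi)$ and core
$\{\xi=0\}$, let $V$ be the union of the diagonal with
\[
\big\{\big((q,\xi),(q-\xi,\xi+1)\big):\ \xi>0\big\}.
\]
This is a liftlike representative of the identity. If $W=\{q=0\}$,
viewed as a relation to $\E$, then
$W\circ V=\{q=0\}\cup\{q=\xi>0\}$ is not a manifold near the origin.
\end{note*}

\section{Symplectic categories}

Let $\Rel$ be the category of sets and relations. It is symmetric
monoidal under the cartesian product. The tensor product of two
relations is
\[
V_1\otimes V_2=\big\{\big((m_1,m_2),(n_1,n_2)\big):\
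(m_1,n_1)\in V_1,\ (m_2,n_2)\in V_2\big\}.
\]
Its \textbf{structure morphisms} (the identities, associators, unitors,
symmetries and their inverses) are the graphs of the identity maps and
of the bijections that move parentheses, insert or delete a one-point
factor, or exchange two factors.

Write $\Mic$ for the symplectic microfolds and symplectic
micromorphisms, with the composition of
Proposition~\ref{prop:composition}. By Lemma~\ref{lem:small}, it is
defined for every pair of consecutive micromorphisms. As in
\cite{CDW1}, set
\begin{align*}
[M,A]\otimes[N,B]&=[M\times N,A\times B],\\
([V_1],\phi_1)\otimes([V_2],\phi_2)
&=([V_1\otimes V_2],\phi_1\times\phi_2).
\end{align*}
The second formula defines a micromorphism, because the lagrangian
property and conditions \eqref{eq:points} and \eqref{eq:vectors} can be
checked factor by factor. So can convergence, which gives
\begin{equation}\label{eq:tensor}
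\halo{V_1\otimes V_2}=\halo{V_1}\otimes\halo{V_2}.
\end{equation}
In particular, the tensor product depends only on the germs.

For products of symplectic manifolds, the bijections listed above are
symplectomorphisms that map core onto core. By
Section~\ref{sub:examples}, their graphs define micromorphisms, which
we take as the structure morphisms of $\Mic$. Their halos are the
corresponding structure morphisms of $\Rel$. We denote the symmetry by
$\sigma$.

\begin{thm}[Cattaneo--Dherin--Weinstein]
With the tensor product $\otimes$, the unit $\E$ and the symmetry
$\sigma$, $\Mic$ is a symmetric monoidal category, and its unit is an
initial object.
\end{thm}

\begin{proof}
We must check the associativity and identity laws, the functoriality of
$\otimes$, the naturality and invertibility of the structure morphisms,
and the pentagon, triangle, hexagon and symmetry identities. Each of
these equates two micromorphisms with the same source and target, built
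from arbitrary micromorphisms and structure morphisms by means of
$\circ$ and $\otimes$. Passing to halos preserves $\circ$ by
\eqref{eq:functor}, preserves $\otimes$ by \eqref{eq:tensor}, and
preserves the structure morphisms. The halos of the two sides are
therefore the two sides of the same axiom in $\Rel$, where it holds. By
Lemma~\ref{lem:halo}, the two micromorphisms are equal. That $\E$ is
initial was shown in Section~\ref{sub:examples}.
\end{proof}

\end{document}
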